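# A residue proof of the Ebenfelt–Khavinson–Shapiro theorem on the double layer potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt, Khavinson and Shapiro proved that the matching problem has only constant solutions on the image of the unit disk under a univalent rational map of degree at least two. Equivalently, the double layer operator of such a domain is injective. We prove this by evaluating one contour integral in two ways. The proof allows cusps, and it gives their theorem on ellipses as a special case.

## 1. Introduction

Let $\Gamma\subset\mathbb C$ be a Jordan curve with interior $\Omega$ and exterior $\Omega'=\widehat{\mathbb C}\setminus\overline\Omega$. For a domain $U\subset\widehat{\mathbb C}$, let $A(U)$ be the algebra of functions holomorphic in $U$ and continuous on $\overline U$. The *matching problem* asks for nonconstant $f\in A(\Omega)$ and $g\in A(\Omega')$ such that
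$$f=\bar g\quad\text{on }\Gamma .$$
We write $\mathbb D$ for the open unit disk and $\mathbb T$ for the unit circle.

### Known results

Ebenfelt, Khavinson and Shapiro [EKS] introduced the problem. They showed that, for analytic $\Gamma$, its Hölder continuous solutions describe the kernel of the double layer operator. Melnikov observed that certain rational lemniscates, including circles, admit solutions [EKS, Theorem 2.1].

The main theorem of [EKS], Theorem 3.19, goes the other way. It says that there is no solution if $\Omega$ is an *$R$-domain of degree $n\ge2$*. This means that $\Omega=\varphi(\mathbb D)$, where $\varphi$ is a rational function of degree $n$ that is univalent in a neighbourhood of $\overline{\mathbb D}$. A parallel argument for noncircular ellipses is sketched in [EKS, Theorem 3.21].

More recently, Lazebnik, Parisé and Younsi [LPY] proved that solutions exist whenever the set of tangent points of $\Gamma$ has zero length. They also proved that there are none if $\Gamma$ lies in a closed half-plane and meets its boundary in a segment. They quote the theorem on $R$-domains from [EKS], and the original proof is the only one I know of.

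That proof uses the Schwarz function of $\Gamma$ as a multivalued algebraic function. It has four steps:

1. Locate all branches of the associated anticonformal reflection.
2. Obtain a branch point in $\Omega'$ from a theorem of Davis.
3. Continue the matching relation around a loop that changes the branch, and then along $\Gamma$, with detours around branch points.
4. Apply the maximum principle.

### What is new

We give a proof that uses none of these steps. It needs Cauchy's theorem, the residue theorem, the open mapping theorem and Newton's identities. Every function in it is single-valued, and nothing is continued along a path. It proves the following statement.

**Theorem 1.** *Let $\varphi$ be a rational function of degree $n\ge2$ that is finite and injective on $\overline{\mathbb D}$. Put $\Omega=\varphi(\mathbb D)$ and $\Gamma=\varphi(\mathbb T)$. If $f\in A(\Omega)$, $g\in A(\Omega')$ and $f=\bar g$ on $\Gamma$, then $f$ and $g$ are constant.*

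This contains [EKS, Theorem 3.19]. It is slightly more general, since $\varphi'$ may vanish on $\mathbb T$. For example, it covers the cardioid $\varphi(w)=w+w^2/2$.

Section 2 is the complete proof. Section 3 gives consequences: the theorem on ellipses, a version for $R$-domains with no continuity assumption, and the injectivity of the double layer operator on all of $L^1(\Gamma)$.

### Sources of the ideas

Pulling back by $\varphi$ and reflecting in $\mathbb T$ is standard, and both [EKS] and [LPY] use it. The fact that powers of a matching pair again match is used in [EKS, Corollary 1.22] for a different purpose. Turning the vanishing of a Cauchy integral into a relation on the fibres of a rational map is familiar from work on moment problems, such as [PRY]. Computing power sums by a contour integral and then applying Newton's identities is the device in the usual proof of the Weierstrass preparation theorem.

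## 2. Proof of Theorem 1

After subtracting conjugate constants from $f$ and $g$, we may assume that $g(\infty)=0$. Let $E=\widehat{\mathbb C}\setminus\overline{\mathbb D}$ and define
$$G(w)=\overline{f\bigl(\varphi(1/\bar w)\bigr)}.\tag{1}$$
Then $G\in A(E)$. Since $1/\bar w=w$ on $\mathbb T$, the matching condition says that $G=g\circ\varphi$ on $\mathbb T$.

Count poles and solutions on $\widehat{\mathbb C}$, with multiplicity. The poles $p_1,\dots,p_n$ of $\varphi$ all lie in $E$. Fix $a\in\Omega$. By injectivity, exactly one of the $n$ solutions of $\varphi(w)=a$ lies in $\overline{\mathbb D}$, and it lies in $\mathbb D$. Call the others $w_1,\dots,w_{n-1}\in E$.

For every integer $k\ge1$, with both curves oriented counterclockwise,
$$
0=\frac1{2\pi i}\int_\Gamma\frac{g(z)^k}{z-a}\,dz
=\frac1{2\pi i}\int_{\mathbb T}G(w)^k\,\frac{\varphi'(w)}{\varphi(w)-a}\,dw
=\sum_{j=1}^{n}G(p_j)^k-\sum_{j=1}^{n-1}G(w_j)^k .
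\tag{2}
$$
The first equality is Cauchy's theorem in $\Omega'$, where the integrand is holomorphic and is $O(z^{-2})$ at infinity. The second is the substitution $z=\varphi(w)$. The third is the residue theorem in $E$.

By (2), the two lists of $n$ numbers
$$\bigl(0,\,G(w_1),\dots,G(w_{n-1})\bigr)\qquad\text{and}\qquad\bigl(G(p_1),\dots,G(p_n)\bigr)$$
have the same power sums. By Newton's identities they are the roots of the same monic polynomial, so they agree up to order.

The second list does not depend on $a$. Hence $G$ takes only finitely many values on the open set $E\cap\varphi^{-1}(\Omega)$, which is nonempty because $n\ge2$. By the open mapping theorem, $G$ is constant. So $f$ is constant by (1), and $g$ is constant on $\Gamma$ and therefore in $\Omega'$. $\qquad\blacksquare$

**Notes on (2).**

(a) The form $d\varphi/(\varphi-a)$ has only simple poles. Its residue is $m$ at a zero of $\varphi-a$ of order $m$, and $-m$ at a pole of order $m$. This holds at $w=\infty$ as well. A counterclockwise integral over $\mathbb T$ equals $-2\pi i$ times the sum of the residues in $E$, which gives the signs in (2).

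(b) Cauchy's theorem and the residue theorem are used in their standard form for functions continuous up to a rectifiable Jordan boundary. For an $R$-domain, one can instead integrate over $|w|=r$ and its image under $\varphi$, and let $r\downarrow1$.

## 3. Consequences

### Ellipses

**Corollary 2** ([EKS, Theorem 3.21]). *On a noncircular ellipse, the matching problem has only constant solutions.*

*Proof.* After a similarity, the ellipse is $\{w^{-1}+tw:w\in\mathbb T\}$ with $0<t<1$. The map $z\mapsto1/z$ exchanges interior and exterior and carries the ellipse to $\varphi(\mathbb T)$, where
$$\varphi(w)=\frac{w}{1+tw^2}.$$
This function has degree two and is finite on $\overline{\mathbb D}$. It is injective there, because $\varphi(u)=\varphi(v)$ gives $(u-v)(1-tuv)=0$. If $(f,g)$ match on the ellipse, then $\bigl(g(1/z),f(1/z)\bigr)$ match on $\varphi(\mathbb T)$, and Theorem 1 applies. $\blacksquare$

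### Rough boundary values

The last two corollaries use two classical theorems; see [G, Chapter X].

* **Luzin–Privalov uniqueness theorem.** Let $h$ be holomorphic in a Jordan domain with rectifiable boundary. If $h$ has nontangential limit $0$ on a boundary set of positive length, then $h\equiv0$.

* **Plemelj–Privalov formulas.** Let $\Gamma$ be an analytic Jordan curve, let $F\in L^1(\Gamma)$, and put
$$CF(z)=\frac1{2\pi i}\int_\Gamma\frac{F(\zeta)}{\zeta-z}\,d\zeta .$$
At almost every point of $\Gamma$, the principal value $C_0F$ of this integral exists. The nontangential limits of $CF$ from $\Omega$ and from $\Omega'$ exist almost everywhere and equal $C_0F+F/2$ and $C_0F-F/2$, respectively.

**Corollary 3.** *Let $\Omega$ be an $R$-domain of degree at least two. Let $f$ and $g$ be holomorphic in $\Omega$ and $\Omega'$, respectively. Suppose that on a subset of $\Gamma$ of positive length they have finite nontangential limits satisfying $f=\bar g$. Then $f$ and $g$ are constant.*

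*Proof.* Choose $\rho>1$ such that $\varphi$ is finite and injective on $|w|<\rho$. Then $\varphi$ maps the annulus $1<|w|<\rho$ into $\Omega'$. Define $G$ on $E$ by (1).

The function $G-g\circ\varphi$ is holomorphic in the annulus. Since $\varphi$ is conformal across $\mathbb T$, this function has nontangential limit $0$ on a subset of $\mathbb T$ of positive length. The Luzin–Privalov theorem, applied in a sector of the annulus, and the identity theorem give $G=g\circ\varphi$ throughout the annulus.

Fix $r\in(1,\rho)$. Put $\varphi_r(w)=\varphi(rw)$, and define $f_r\in A(\varphi_r(\mathbb D))$ by
$$f_r(\varphi_r(w))=\overline{G(r/\bar w)},\qquad |w|\le1 .$$
Then $f_r=\bar g$ on $\varphi_r(\mathbb T)$, and $g$ is holomorphic on and outside this curve. Theorem 1, applied to $\varphi_r$, shows that $G$ is constant on $|w|>r$ and that $g$ is constant near $\infty$. Hence $G$, $f$ and $g$ are constant. $\blacksquare$

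### The double layer operator

With $N_\zeta$ the outer normal, the double layer operator is
$$KF(z)=\frac1{2\pi}\int_\Gamma F(\zeta)\,\frac{\partial}{\partial N_\zeta}\log|z-\zeta|\,ds_\zeta,\qquad z\in\Gamma .$$
The next result is proved in [EKS] for Hölder continuous densities.

**Corollary 4.** *If $\Omega$ is an $R$-domain of degree at least two, then $K$ is injective on $L^1(\Gamma)$.*

*Proof.* Suppose that $KF=0$. The integral kernel of $K$ is real, so we may assume that $F$ is real. Then $KF=\operatorname{Re}C_0F$, so $C_0F=iv$ with $v$ real.

Put $f=CF$ in $\Omega$ and $g=-CF$ in $\Omega'$. Almost everywhere on $\Gamma$, their nontangential limits are
$$f=F/2+iv,\qquad g=F/2-iv .$$
By Corollary 3, $g$ is constant. Since $g(\infty)=0$, we have $g\equiv0$. Hence $F=2\operatorname{Re}g=0$ almost everywhere. $\blacksquare$
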